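\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\parskip \medskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Question}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dE}{\overrightarrow{E}}
\newcommand{\dpi}{\overrightarrow{\pi}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\Ind}[1]{\mathbf 1\{#1\}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tN}{t_{\mathrm{mix}}^{\mathrm{NB}}}
\newcommand{\tS}{t_{\mathrm{mix}}^{\mathrm{SRW}}}
\newcommand{\tR}{t_{\mathrm{mix}}^{Z}}
\newcommand{\cN}{t_{\mathrm{cov}}^{\mathrm{NB}}}
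\newcommand{\cS}{t_{\mathrm{cov}}^{\mathrm{SRW}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Do non-backtracking random walks mix faster?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any graph of minimal degree at least $3$. We show that the non-backtracking random walk on $G$ is obtained by erasing the backtracks of a reversible walk, with edge resistances $1-1/\deg(u)-1/\deg(v)$, and that the two run at the same speed. For finite $G$ this reduces mixing and cutoff for the non-backtracking walk to the same problems for a reversible chain. We then decide whether it mixes faster than the simple random walk on irregular graphs. In total variation it need not: there are graphs with degrees $3$ and $4$ on which it is slower by a factor of order $\log|V|$, and no larger factor is possible. In the positive direction, the comparison of mixing rates due to Alon, Benjamini, Lubetzky and Sodin extends to irregular graphs, forbidding backtracks never increases an expected hitting time from stationarity, and it changes the cover time by at most a universal constant factor.
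\end{abstract}

\paragraph*{\bf Keywords:}
{\small Non-backtracking random walk, reversibility, mixing time, cutoff, cover time, Liouville property.}

\section{Introduction}

The non-backtracking random walk (\textbf{NBRW}) moves like the simple random walk (\textbf{SRW}), except that it may not undo its last step. Since a backtrack wastes two steps, one expects the NBRW to be the better sampler. On regular graphs this is well understood. Alon, Benjamini, Lubetzky and Sodin \cite{ABLS} computed the mixing rate of the NBRW from that of the SRW. Moreover, erasing the backtracks of a SRW on a regular graph leaves a NBRW, a fact which Lubetzky and Peres \cite{LuP} used to establish cutoff on Ramanujan graphs.

On an irregular graph the erased path generally has the wrong law. Ben-Hamou, Lubetzky and Peres \cite{BLP} record the expectation that the NBRW still mixes faster, point out that this had been proved only for regular graphs, and confirm it for sparse random graphs of minimal degree $3$. Related comparisons are known for random graphs with communities \cite{HSS} and, for mixing rates, for biregular graphs \cite{Kempton}.

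For an arbitrary graph the obstacle is that the NBRW is not reversible. Our starting point is the work of Hermon \cite{Hermon}. He showed that if the degrees are bounded and short cycles are dense, then the NBRW, observed at suitable random times and with its orientation forgotten, is a reversible chain. That chain is controlled by a comparison of Dirichlet forms, with constants depending on the degrees and on the density of cycles. Such a comparison does not determine the total variation mixing time, which is sensitive to bounded changes of the edge weights \cite{DP}.

We show that the exact coupling of the regular case holds on every graph of minimal degree at least $3$, once the SRW is replaced by an explicit weighted walk. The coupling is precise enough to transfer mixing times and cutoff. This allows us to say in which senses the NBRW is faster than the SRW, and in which it is not.

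\subsection{Basic definitions}

Throughout, $G=(V,E)$ is a connected, locally finite, simple graph in which every degree $d_v$ is at least $3$. We write $c,C$ for positive universal constants and $C_\eta$ for constants depending only on $\eta$. Their values may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

The NBRW $(X_n)_{n\ge0}$ started from $o\in V$ picks $X_1$ uniformly among the neighbors of $o$, and then $X_{n+1}$ uniformly among the neighbors of $X_n$ other than $X_{n-1}$. The pairs $(X_n,X_{n+1})$ form a Markov chain on the set $\dE$ of directed edges. We denote its kernel by $B$ and the kernel of the SRW by $P$.

For $u\sim v$ put
\begin{equation}\label{e:r}
r(u,v):=1-\frac1{d_u}-\frac1{d_v}\in\Big[\frac13,1\Big).
\end{equation}
The \emph{companion walk} $(Z_t)_{t\ge0}$ is the continuous-time chain on $V$ which jumps from $u$ to each $v\sim u$ at rate $1/(d_u\,r(u,v))$. It is reversible w.r.t.\ the measure $v\mapsto d_v$, and its total jump rate is at most $3$. Let $\tZ_t$ be the non-backtracking path obtained from the trajectory of $Z$ up to time $t$ by repeatedly replacing a segment $u,v,u$ by $u$. We denote its length by $|\tZ_t|$.

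Suppose that $G$ is finite. Then $\pi(v):=d_v/(2|E|)$ is stationary for the SRW and for $Z$, and the uniform distribution $\dpi$ on $\dE$ is stationary for $B$. Whenever mixing is discussed we assume that $G$ is not bipartite. The \emph{mixing time} $t_{\mathrm{mix}}(\varepsilon)$ of a chain is the first time at which, from every initial state, its law is within $\varepsilon$ of stationarity in total variation. This defines $\tN(\varepsilon)$ (for $B$), $\tS(\varepsilon)$ and $\tR(\varepsilon)$. We omit $\varepsilon$ when it equals $1/4$. A sequence of chains has \emph{cutoff} if $t_{\mathrm{mix}}(\varepsilon)/t_{\mathrm{mix}}\to1$ for every $\varepsilon\in(0,1)$.

The \emph{mixing rates} $\lambda$ and $\rho$ are the spectral radii of $P$ and $B$, respectively, on functions of mean zero. The symbol $\trel:=1/(1-\lambda)$ always refers to the SRW. Since $r\le1$, the spectral gap of $Z$ is at least $1/\trel$.

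\subsection{Our results}

\begin{maintheorem}\label{t:coupling}
Start the companion walk from $o$. Then $\tZ_t$ converges a.s.\ to an infinite path, and this path has the law of the NBRW started from $o$. Moreover, for all $t\ge0$,
\begin{equation}\label{e:clock}
\E\big[(|\tZ_t|-t)^2\big]\le C(t+1).
\end{equation}
\end{maintheorem}

The next theorem makes the theory of mixing for reversible chains, such as the characterization of cutoff by hitting times \cite{BHP}, available for the NBRW.

\begin{maintheorem}\label{t:mix}
Let $G$ be finite and non-bipartite. For all $\varepsilon,\eta>0$ with $\varepsilon+\eta<1$,
\begin{align}
\tR(\varepsilon+\eta)&\le \tN(\varepsilon)+C_\eta\Big(\sqrt{\tN(\varepsilon)}+\trel\Big),\label{e:mix1}\\
\tN(\varepsilon+\eta)&\le \tR(\varepsilon)+C_\eta\Big(\sqrt{\tR(\varepsilon)}+\trel\Big).\label{e:mix2}
\end{align}
Moreover, $\tN\asymp\tR+\trel$. Along a sequence of graphs with $\tN\to\infty$, the NBRW has cutoff iff $Z$ has cutoff and $\trel=o(\tR)$. In that case $\tN/\tR\to1$.
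\end{maintheorem}

Our main application is that the NBRW can mix much more slowly than the SRW. We also determine the largest possible discrepancy in either direction.

\begin{maintheorem}\label{t:slow}
For every finite non-bipartite $G$,
\begin{equation}\label{e:ratio}
\frac{c}{\log|V|}\le\frac{\tN}{\tS}\le C\log|V|.
\end{equation}
Each of the two bounds is attained, up to a constant factor, by arbitrarily large graphs with all degrees in $\{3,4\}$. Furthermore, for every $M$ there is a family of expanders with all degrees in $\{3,4\}$ on which $\tN\ge M\,\tS$.
\end{maintheorem}

For mixing rates, which are the subject of \cite{ABLS}, the expectation is correct.

\begin{maintheorem}\label{t:rate}
Let $G$ be finite and non-bipartite, with minimal degree $\delta$ and maximal degree $\Delta$. If $\rho>(\delta-1)^{-1/2}$ then
\begin{equation}\label{e:rate}
\rho+\frac{1-\rho^2}{\Delta\rho}\le\lambda\le\rho+\frac{1-\rho^2}{\delta\rho}.
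\end{equation}
Otherwise $\lambda\le2\sqrt{\delta-1}/\delta$. In particular, $\rho\le\max\{\lambda,(\delta-1)^{-1/2}\}$.
\end{maintheorem}

For $\delta=\Delta$, \eqref{e:rate} is the relation found in \cite{ABLS}. The term $(\delta-1)^{-1/2}$ is already needed for complete graphs.

Let $T_A$ be the hitting time of $A\subseteq V$. Let $t_{\mathrm{cov}}$ be the expected time to visit all vertices, maximized over the starting vertex.

\begin{maintheorem}\label{t:cover}
Let $G$ be finite. Then
\begin{itemize}
\item[(i)] $\cN\asymp\cS$.
\item[(ii)] $\E^{\mathrm{NB}}_\pi[T_A]\le\E^{\mathrm{SRW}}_\pi[T_A]$ for every non-empty $A\subseteq V$.
\end{itemize}
\end{maintheorem}

Theorem \ref{t:slow} has a counterpart for infinite graphs. A chain is \emph{Liouville} if all of its bounded harmonic functions are constant.

\begin{maintheorem}\label{t:Liouville}
The NBRW on $G$ is Liouville iff the companion walk is. There is a graph of bounded degree on which the SRW is Liouville and the NBRW is not, and another on which the opposite holds.
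\end{maintheorem}

\subsection{Related work, remarks and open problems}

On a tree, the law of the NBRW is the equally splitting flow, or visibility measure, of \cite{LPP}. It is classical that the harmonic measure of a network on a tree is its unit current flow (see \cite{LyP}). The resistances \eqref{e:r} are chosen to make these two flows coincide. Anantharaman \cite{An} works in the other direction, relating a given symmetric operator to a non-backtracking operator weighted by Green functions of the universal cover. She also relates the spectral gaps of the SRW and the NBRW on graphs of bounded degree, and the first estimate of Lemma \ref{l:analytic} is a version of that result with universal constants.

Neal \cite{Neal} proved that avoiding backtracks never increases asymptotic variances. Spectra of such second-order chains are studied in \cite{DM}. Our bound on non-real eigenvalues is modelled on that of Kotani and Sunada \cite{KS} for the unweighted non-backtracking matrix. Mean hitting times of the two walks are compared numerically in \cite{FTT}; see also \cite{BKKS}.

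Our examples use the idea of Benjamini \cite{Ben} that a bounded change of weights can make the harmonic measure of a tree singular. It was applied to mixing times in \cite{DP,HP}. Here the weights are not at our disposal, as they are dictated by the degrees.

\begin{remark}
Some assumption on the minimal degree is needed. If every edge of the complete graph on four vertices is replaced by a path of length $\ell\ge2$, then the NBRW is periodic, and its cover time is of order $\ell$ while that of the SRW is of order $\ell^2$.
\end{remark}

\begin{open}
Is $\cN\le(1+o(1))\,\cS$ as $|V|\to\infty$?
\end{open}

\begin{open}
Is $\tN/\tS$ bounded over graphs of bounded degree whose automorphism group has a bounded number of orbits?
\end{open}

\begin{open}
Is there an analog of Theorem \ref{t:mix} for the walks of \cite{Hermon} which avoid their last $k>1$ edges?
\end{open}

\subsection{Organization of the paper}

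After an overview in \S\ref{s:overview}, we construct the coupling in \S\ref{s:coupling}. In \S\ref{s:spectral} we prove Theorem \ref{t:rate} and two norm estimates. These are combined with the coupling in \S\ref{s:mix} to prove Theorem \ref{t:mix}. The examples are built in \S\ref{s:examples}, and \S\ref{s:cover} treats cover and hitting times.

\section{An overview of our approach}\label{s:overview}

Write $r(u,v)=(\frac12-\frac1{d_u})+(\frac12-\frac1{d_v})$ and assign each summand to the corresponding half of the edge. Consider a vertex of degree $d$ in a tree, and suppose that the resistance to infinity beyond the midpoint of each of its $d-1$ forward edges is $\frac12$. Then the resistance beyond the midpoint of the remaining edge is
\[
\Big(\frac12-\frac1d\Big)+\frac{(\frac12-\frac1d)+\frac12}{d-1}=\frac12 .
\]
So all branches look alike electrically, whatever the degrees, and the current splits equally at every vertex. This is the reason for Theorem \ref{t:coupling}.

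The coupling matches the position of one walk at a fixed time with that of the other at a random time. To return to fixed times we need the transition operator to vary slowly with time. For reversible chains this follows from the spectral theorem. For the NBRW we prove it by showing that the numerical range of $B^2$ approaches the unit circle only at $1$, and non-tangentially.

Theorem \ref{t:slow} then becomes a statement about two reversible walks. We decorate a binary tree so that the SRW is unbiased while $Z$ slightly prefers one child. We then place traps which one of the walks meets at a positive fraction of the levels, while the other meets only $O(1)$ of them, wherever it starts.

\section{The coupling: proof of Theorem \ref{t:coupling}}\label{s:coupling}

Let $\T$ be the universal cover of $G$. Its vertices are the finite non-backtracking paths from $o$, two of them being adjacent if one extends the other by a step. The root is the trivial path. Write $|x|$ for the length of $x\in\T$ and $\psi(x)$ for its last vertex. As $\psi$ is a covering map, $\tZ$ is the companion walk of $\T$, and $\psi$ maps the NBRW on $\T$ to the NBRW on $G$.

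Let $\cL$ be the generator of $\tZ$, let $(\cF_t)$ be its filtration, and let $g(x,y)$ be the expected time it spends at $y$ when started from $x$. Let $\theta_x(y)$ be the probability that the NBRW on $\T$ started from $x$ visits $y$.

\begin{lemma}\label{l:green}
For all $x,y\in\T$,
\begin{equation}\label{e:green}
g(x,y)=\theta_x(y)-\frac{\Ind{x=y}}{d_x}\qquad\text{and}\qquad \Pr_x(T_y<\infty)\le\tfrac32\,\theta_x(y).
\end{equation}
Started from $x$, the walk $\tZ$ converges a.s.\ to an end of $\T$, and the ray from $x$ to this end has the law of the NBRW on $\T$ started from $x$.
\end{lemma}

\begin{proof}
Fix $x$ and put $U(y):=(\theta_x(y)-\Ind{x=y}/d_x)/d_y$. Let $y'\sim y$ be farther from $x$ than $y$. Both for $y=x$ and for $y\ne x$ we have $U(y)=(1-1/d_y)\theta_x(y')$. Hence
\begin{equation}\label{e:ohm}
U(y)-U(y')=r(y,y')\,\theta_x(y').
\end{equation}
The numbers $\theta_x(y')$ form a unit flow from $x$, so $\cL U=-\mathbf 1_x/d_x$. Also $0\le U(y)\le2^{-\mathrm{dist}(x,y)}$. Optional stopping at the exit times of large balls therefore gives $U(y)=g(y,x)/d_x$, which equals $g(x,y)/d_y$ by reversibility. This proves the identity in \eqref{e:green}. The inequality follows from $\Pr_x(T_y<\infty)=g(x,y)/g(y,y)$ and $g(y,y)\ge2/3$.

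Since $g$ is finite, $\tZ$ is transient, and so it converges to an end. The number of jumps from $y$ to $y'$ minus the number of jumps from $y'$ to $y$ is the indicator that the ray from $x$ to this end contains $y'$. Its expectation is $(U(y)-U(y'))/r(y,y')$, which equals $\theta_x(y')$ by \eqref{e:ohm}.
\end{proof}

A NBRW on $\T$ makes some number $\kappa\ge0$ of steps towards the root, and from then on moves away from it. From every starting point, $\Pr(\kappa\ge k)\le2^{-k}$. Define
\[
\Phi(x):=|x|-2\,\E_x[\kappa]+1/d_x .
\]
Then $|\Phi(x)-|x||\le2$, and so $\Phi$ changes by at most $5$ along an edge.

\begin{lemma}\label{l:drift}
We have $\cL\Phi\equiv1$. Moreover, with $\alpha:=1/300$, for all adjacent $x,y\in\T$,
\begin{equation}\label{e:expmoment}
\E_x\big[e^{\alpha T_y};\,T_y<\infty\big]\le1 .
\end{equation}
\end{lemma}

\begin{proof}
If $|x|\le N$ then the NBRW from $x$ visits exactly $N+1-|x|+2\kappa$ vertices $y$ with $|y|\le N$. By \eqref{e:green}, $\sum_{|y|\le N}g(x,y)=N+1-\Phi(x)$. Since $\cL g(\cdot,y)=-\mathbf 1_y$, it follows that $\cL\Phi(x)=1$ whenever $|x|<N$, and $N$ is arbitrary.

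Let $\beta:=1/150$. Using $e^{-s}-1\le-s+s^2$ for $|s|\le1$, we get
\[
\cL e^{-\beta\Phi}\le(-\beta+75\beta^2)e^{-\beta\Phi}=-\alpha e^{-\beta\Phi}.
\]
Thus $e^{\alpha t-\beta\Phi(\tZ_t)}$ is a supermartingale. This is true for any choice of the root, and we take it to be $y$. Then $\Phi(x)-\Phi(y)=r(x,y)>0$, and \eqref{e:expmoment} follows by optional stopping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coupling}]
The first assertion is contained in Lemma \ref{l:green}. By Lemma \ref{l:drift}, $\Phi(\tZ_t)-t$ is a martingale. Its jumps have size at most $5$ and occur at rate at most $3$, so its variance is at most $75t$. This gives \eqref{e:clock}.
\end{proof}

From now on $\tZ$ starts at the root, $(\xi_n)_{n\ge0}$ is the ray from the root to its limit, and $X_n:=\psi(\xi_n)$. Let $\kappa_t$ be the number of steps towards the root made by the ray from $\tZ_t$ to the limit. Given $\cF_t$ this ray is a NBRW, so
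\begin{equation}\label{e:kappa}
\Pr(\kappa_t\ge k\mid\cF_t)\le2^{-k}.
\end{equation}
Let $\sigma_n$ be the first time that $\tZ$ visits $\xi_n$. If $|\tZ_t|-\kappa_t\ge n$ then $\xi_n$ lies between the root and $\tZ_t$, and so $\sigma_n\le t$. By \eqref{e:clock}, \eqref{e:kappa} and Chebyshev's inequality,
\begin{equation}\label{e:sigma}
\Pr\big(\sigma_n>n+C_\eta\sqrt n\big)\le\eta\qquad\text{for all }n\ge1 .
\end{equation}

\section{Spectral estimates and proof of Theorem \ref{t:rate}}\label{s:spectral}

In this section $G$ is finite and non-bipartite. Let $\cH$ be the complex space $L^2(\dE,\dpi)$ and let $\cH_0$ be its subspace of functions of mean zero. Define
\[
Jh(u,v):=h(v,u),\qquad \Pi h(u,v):=\frac1{d_u}\sum_{w\sim u}h(u,w),\qquad \Theta h(u,v):=\frac{h(u,v)}{d_u-1}.
\]
Here $J$ is a self-adjoint involution and $\Pi$ is an orthogonal projection which commutes with $\Theta$. By the definition of the NBRW,
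\[
B=JR,\qquad\text{where}\quad R:=\Pi-\Theta(I-\Pi)\ \text{ is self-adjoint.}
\]
The operators $J$, $\Pi$ and $R$ preserve $\cH_0$. If the range of $\Pi$ is identified with $L^2(V,\pi)$, then $\Pi J\Pi=P$.

Let $(f_i)$ be an orthonormal basis of real eigenfunctions of $P$ of mean zero, with eigenvalues $\lambda_i\in(-1,1)$. The planes $\mathrm{span}\{f_i,Jf_i\}$ are mutually orthogonal and invariant under $\Pi$ and $J$. In a suitable orthonormal basis of the $i$th plane,
\begin{equation}\label{e:planes}
\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
J=\begin{pmatrix}\lambda_i&\sqrt{1-\lambda_i^2}\\ \sqrt{1-\lambda_i^2}&-\lambda_i\end{pmatrix}.
\end{equation}
On the orthogonal complement of these planes in $\cH_0$ we have $\Pi=0$. For irregular $G$ the planes need not be invariant under $R$, so we use them only for comparison.

\subsection{Norms of powers}

We use the following theorem of Crouzeix \cite{Cr}.

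\begin{fact}\label{f:Cr}
For every complex square matrix $A$ and every polynomial $q$,
\[
\|q(A)\|\le12\,\sup\{|q(\langle Ah,h\rangle)|:\|h\|=1\}.
\]
\end{fact}

\begin{lemma}\label{l:analytic}
For all $n\ge1$,
\[
\|B^n\|_{\cH_0}\le Ce^{-cn/\trel}\qquad\text{and}\qquad \|B^n(I-B^2)\|_{\cH}\le\frac Cn\,e^{-cn/\trel}.
\]
\end{lemma}

\begin{proof}
Let $\|h\|=1$ and put
\[
a:=\|(I-\Pi)h\|,\qquad b:=\|(I-\Pi)Jh\|,\qquad a':=\|(I-\Pi)Bh\|,\qquad D:=a^2+b^2 .
\]
Let $S:=I-R=(I+\Theta)(I-\Pi)$. As $0\le\Theta\le\frac12$, we have $\|Sh\|\le\frac32a$. Since $Bh=Jh-JSh$, it follows that $b\le a'+\frac32a$, and so $D\le6(a^2+a'^2)$. For every $f\in\cH$ we have $\|f\|^2-\|Bf\|^2\ge\frac34\|(I-\Pi)f\|^2$. Applying this to $h$ and to $Bh$ gives
\begin{equation}\label{e:loss}
1-\|B^2h\|^2\ge\tfrac34(a^2+a'^2)\ge D/8 .
\end{equation}
Now $D=\langle(2I-\Pi-J\Pi J)h,h\rangle$. By \eqref{e:planes}, every eigenvalue of this operator on $\cH_0$ is either $1\pm\lambda_i$ or $2$. So $D\ge1/\trel$ for $h\in\cH_0$, and the first estimate follows from \eqref{e:loss}.

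Next, put $S':=JSJ$ and $z:=\langle B^2h,h\rangle$. Since $B^2=(I-S')(I-S)$,
\[
|1-z|=|\langle Sh,h\rangle+\langle S'h,h\rangle-\langle Sh,S'h\rangle|\le\tfrac32(a^2+b^2)+\tfrac94ab\le3D .
\]
By \eqref{e:loss}, $1-|z|\ge D/16$. Therefore $|z^j(1-z)|\le48|z|^j(1-|z|)\le48/(j+1)$ for all $j\ge0$, and Fact \ref{f:Cr} gives $\|B^{2j}(I-B^2)\|\le C/(j+1)$. The range of this operator lies in $\cH_0$. To conclude, take $j=\lfloor n/4\rfloor$ and apply the first estimate to $B^{n-2j}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rate}}

The equation $Bh=\mu h$ is equivalent to $Rh=\mu Jh$. Suppose first that $\mu$ is not real, and write $f:=\Pi h$ and $k:=h-f$. The numbers $\langle Rh,h\rangle$ and $\langle Jh,h\rangle$ are real, so both vanish. Thus $\|f\|^2=\langle\Theta k,k\rangle$, and
\[
|\mu|^2\|h\|^2=\|Rh\|^2=\langle\Theta(I+\Theta)k,k\rangle\le\frac{\langle(I+\Theta)k,k\rangle}{\delta-1}=\frac{\|h\|^2}{\delta-1}.
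\]
Hence all eigenvalues of modulus greater than $(\delta-1)^{-1/2}$ are real.

Now let $\mu$ be real, with $1/(\delta-1)<|\mu|\le1$. All operators below act on $\cH_0$. For $d\in\{\delta,\Delta\}$ and $0<x\le1$ put
\[
R_d:=\Pi-\frac{I-\Pi}{d-1},\qquad \varphi_d(x):=x+\frac{1-x^2}{dx}.
\]
Then $\varphi_\Delta\le\varphi_\delta$ and, as quadratic forms,
\begin{equation}\label{e:sandwich}
R_\delta-\mu J\le R-\mu J\le R_\Delta-\mu J .
\end{equation}
By \eqref{e:planes}, the restriction of $R_d-\mu J$ to the $i$th plane has positive trace, and its determinant is
\[
\frac{d}{d-1}\big(\lambda_i\mu-|\mu|\varphi_d(|\mu|)\big).
\]
On the complement of the planes its eigenvalues are $-1/(d-1)\mp\mu$, according as $J=\pm1$. These are non-zero, and their signs depend only on the sign of $\mu$.

If $\varphi_\Delta(|\mu|)>\lambda$ then all the determinants are negative. The two outer operators in \eqref{e:sandwich} are then invertible and have the same number $N$ of positive eigenvalues, where $N$ depends only on the sign of $\mu$. By the min-max principle, $R-\mu J$ is also invertible with $N$ positive eigenvalues. So $\mu$ is not an eigenvalue of $B$ on $\cH_0$. This proves the first inequality in \eqref{e:rate}.

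We claim that for $1/(\delta-1)<x<1$,
\begin{equation}\label{e:converse}
\varphi_\delta(x)<\lambda\quad\Longrightarrow\quad\rho>x .
\end{equation}
Choose $i$ with $|\lambda_i|=\lambda$ and let $\mu=\pm x$ have the sign of $\lambda_i$. Each plane contributes at least one positive eigenvalue to $R_\delta-\mu J$, and the $i$th plane contributes two. By \eqref{e:sandwich}, $R-\mu J$ has more than $N$ positive eigenvalues. If $\mu$ is moved to $\pm1$, keeping its sign, there are exactly $N$, because $\varphi_\Delta(1)=1>\lambda$. So $R-\mu'J$ is singular for some $\mu'$ with $x<|\mu'|<1$. This proves \eqref{e:converse}.

Finally, let $x:=\max\{\rho,(\delta-1)^{-1/2}\}$, which is less than $1$ by Lemma \ref{l:analytic}. By \eqref{e:converse}, $\lambda\le\varphi_\delta(x)$. This gives the remaining assertions. \qed

\begin{corollary}\label{c:trel}
We have $c\,\trel\le\tN\le C\,\trel\log|V|$. If $\trel\ge18$ then also $\tN(\varepsilon)\ge c\,\trel\log\frac1{2\varepsilon}$ for all $\varepsilon<1/2$.
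\end{corollary}

\begin{proof}
The upper bound follows from Lemma \ref{l:analytic}, as $|\dE|\le|V|^2$. If $\trel\ge18$ then $\lambda>2\sqrt2/3\ge\varphi_\delta(1/\sqrt2)$, so $\rho>1/\sqrt2$ by \eqref{e:converse}. Then \eqref{e:rate} gives
\[
1-\lambda\ge\frac{(1-\rho)(2\rho-1)}{3\rho}\ge\frac{1-\rho}6 ,
\]
and so $\rho\ge e^{-C/\trel}$. The worst-case distance from stationarity after $n$ steps is at least $\rho^n/2$ (see \cite[\S12.2]{LeP}), which yields the lower bounds. If $\trel<18$, use $\tN\ge1$.
\end{proof}

\section{Proof of Theorem \ref{t:mix}}\label{s:mix}

Let $H_t$ be the transition kernel of $Z$ at time $t$. The following lemma passes from random times to a fixed time. For reversible chains, arguments of this kind go back to Aldous \cite{Al}.

\begin{lemma}\label{l:smooth}
Let $(Q_a)$ be either $(B^a)_{a\in\Z_+}$ or $(H_a)_{a\ge0}$, let $\varpi$ be its stationary distribution, and let $s\ge\trel$ be a time. Let $\gamma$ be a measure on pairs $(z,a)$, consisting of a state $z$ and a time $a\ge s$, whose first marginal is at most $M\varpi$. Suppose that a probability measure $\mu$ satisfies
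\[
\mu\le\mu_1+\mu_2,\qquad\text{where}\quad\mu_2:=\int Q_a(z,\cdot)\,\gamma(dz,da)
\]
and $\mu_1$ is a measure of mass at most $\varepsilon$. Then $\|\mu Q_s-\varpi\|_{\mathrm{TV}}\le\varepsilon+CMe^{-cs/\trel}$.
\end{lemma}

\begin{proof}
For a signed measure let $\|\cdot\|_2$ denote the $L^2(\varpi)$ norm of its density. Densities evolve by the adjoints of the $Q_a$, which obey the same norm bounds. We first show that $\|\mu_2\|_2\le CM$. Let $|\gamma|\le M$ be the mass of $\gamma$.

In the discrete case let $\gamma_b$ be the first marginal of the restriction of $\gamma$ to $\{a\le b,\ a\equiv b \bmod 2\}$, so that $\|\gamma_b\|_2\le M$. By telescoping,
\[
\mu_2-|\gamma|\varpi=\sum_{b\ge s}\gamma_b\,B^b(I-B^2).
\]
By Lemma \ref{l:analytic} the norm of the sum is at most $M\sum_{b\ge\trel}Cb^{-1}e^{-cb/\trel}\le CM$.

In the continuous case let $\gamma_b$ be the first marginal of the restriction to $\{a\le b\}$. Then $\mu_2-|\gamma|\varpi=-\int_s^\infty\gamma_b\,\frac{d}{db}H_b\,db$. By the spectral theorem $\|\frac d{db}H_b\|\le\trel^{-1}e^{-b/\trel}$ for $b\ge\trel$, and the same bound follows.

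Now let $\mu':=\min\{\mu,\mu_2\}$. The measure $\mu-\mu'$ has mass at most $\varepsilon$, so it contributes at most $\varepsilon$ to the total variation distance. The remaining contribution is at most $\|\mu'Q_s-|\mu'|\varpi\|_2\le Ce^{-cs/\trel}\|\mu'\|_2\le CMe^{-cs/\trel}$.
\end{proof}

\subsection{Proof of (\ref{e:mix1})}

Fix $o\in V$, let $n:=\tN(\varepsilon)$ and let $p_n$ be the law of $X_n$. Since $\|p_n-\pi\|_{\mathrm{TV}}\le\varepsilon$, the function $\chi(v):=\min\{1,\pi(v)/p_n(v)\}$ satisfies $\E[\chi(X_n)]\ge1-\varepsilon$. By \eqref{e:sigma} (and $\sigma_0=0$) there is $t\le n+C_\eta\sqrt n$ with $\Pr(\sigma_n>t)\le\eta/2$.

Let $s\ge\trel$ and $v\in V$. Sum over the value $x$ of $\xi_n$, drop the condition $\xi_n=x$, and apply the strong Markov property at $T_x$. This gives
\[
\E\big[\chi(X_n);\,\sigma_n\le t,\,Z_{t+s}=v\big]\le\sum_{|x|=n}\chi(\psi(x))\int_{[0,t]}\Pr(T_x\in du)\,H_{t+s-u}(\psi(x),v).
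\]
The left side is a part of the law of $Z_{t+s}$, of mass at least $1-\varepsilon-\eta/2$. The right side has the form of $\mu_2$ in Lemma \ref{l:smooth}. By \eqref{e:green}, the corresponding first marginal is at most $\frac32\chi p_n\le\frac32\pi$. Taking $s=C_\eta\trel$ in the lemma, we find that the law of $Z_{t+2s}$ is within $\varepsilon+\eta$ of $\pi$. \qed

\subsection{Proof of (\ref{e:mix2})}

Fix $(u,o)\in\dE$, start the coupling from $o$, and let $A:=\{X_1\ne u\}$. Then $\Pr(A)\ge2/3$, and given $A$ the law of $(X_N,X_{N+1})$ is $B^{N+1}((u,o),\cdot)$.

Put $\beta:=\eta/12$. By \eqref{e:clock} and \eqref{e:kappa} there is $t_0=t_0(\eta)$ with $\Pr(\kappa_{t_0}\ge|\tZ_{t_0}|)\le\beta$. Outside this event, $X_1$ is given by the first step of the path $\tZ_{t_0}$. Hence $\Pr(A\triangle A_0)\le\beta$ for some $A_0\in\cF_{t_0}$. Let
\[
t:=\tR(\varepsilon),\qquad t_1:=t_0+t,\qquad \chi:=\min\Big\{1,\frac{\pi(Z_{t_1})}{H_t(Z_{t_0},Z_{t_1})}\Big\}.
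\]
Then $\E[\chi;Z_{t_1}=v]\le\pi(v)$ for all $v$, and $\E[1-\chi\mid\cF_{t_0}]\le\varepsilon$. The latter implies that $\E[1-\chi;A]\le\varepsilon\Pr(A)+2\beta$.

By \eqref{e:clock} and \eqref{e:kappa} there are integers $k=k(\eta)$ and $m\le t+C_\eta(\sqrt t+1)$ such that $A_1:=\{|\tZ_{t_1}|\le m,\ \kappa_{t_1}\le k\}$ has probability at least $1-2\beta$. Then
\begin{equation}\label{e:mass}
\E[\chi\mathbf 1_{A_1}\mid A]\ge1-\varepsilon-6\beta=1-\varepsilon-\eta/2 .
\end{equation}

Let $s\ge\trel$ be an integer and put $N:=m+s$. Let $\xi'$ be the ray from $\tZ_{t_1}$ to the limit. Given $\cF_{t_1}$ it is a NBRW. On $A_1$ we have $\xi_i=\xi'_{i-|\tZ_{t_1}|+2\kappa_{t_1}}$ for all $i\ge m$. Write $\omega_v$ for the uniform distribution on the directed edges leaving $v$. Summing over the value $j$ of $\kappa_{t_1}$, and then dropping the conditions $\kappa_{t_1}=j$ and $A$, we get for every $e\in\dE$
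\[
\E\big[\chi\mathbf 1_{A_1};(X_N,X_{N+1})=e\mid A\big]\le\frac32\sum_{j=0}^k\sum_{|x|\le m}\E[\chi;\tZ_{t_1}=x]\ \big(\omega_{\psi(x)}B^{N-|x|+2j}\big)(e).
\]
All the exponents are at least $s$. So the right side has the form of $\mu_2$ in Lemma \ref{l:smooth}, with first marginal at most $\frac32(k+1)\sum_v\pi(v)\omega_v=\frac32(k+1)\dpi$. By \eqref{e:mass} and the lemma, with $s=\lceil C_\eta\trel\rceil$, we obtain $\tN(\varepsilon+\eta)\le m+2s+1$. \qed

\subsection{Conclusion of the proof}

Every chain satisfies $t_{\mathrm{mix}}(1/4)\le4t_{\mathrm{mix}}(1/3)$, by submultiplicativity. Thus \eqref{e:mix1}, \eqref{e:mix2} and Corollary \ref{c:trel} give $\tN\asymp\tR+\trel$.

Suppose that the NBRW has cutoff and $\tN\to\infty$. Applying Corollary \ref{c:trel} with arbitrarily small $\varepsilon$ shows that $\trel=o(\tN)$. So under either of the two cutoff hypotheses in the theorem, one of the chains has cutoff and the error terms in \eqref{e:mix1} and \eqref{e:mix2} are negligible compared with its mixing time. The two inequalities then show that the other chain has cutoff at the same time. \qed

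\section{Proofs of Theorems \ref{t:slow} and \ref{t:Liouville}}\label{s:examples}

The bounds $c\,\trel\le\tS\le C\,\trel\log|V|$ are standard \cite[\S12.2]{LeP}. Together with Corollary \ref{c:trel} they give \eqref{e:ratio}. We turn to the examples.

\subsection{A tree on which the two walks disagree}

For each even $m\ge4$ fix a cubic graph $\Gamma_m$ on $m$ vertices, in such a way that the mixing rates of the SRW on these graphs are bounded away from $1$ (see \cite{Fr}). To \emph{hang} $\Gamma_m$ from a vertex means to join that vertex by one edge to a vertex of a new copy of $\Gamma_m$. We call the copy a \emph{dead end}.

Take the binary tree whose vertices are the finite \emph{words} in the letters $0,1$, and subdivide each edge by a midpoint. Hang one copy of $\Gamma_4$ from the root, one from the midpoint of each edge $\{x,x0\}$, and two from the midpoint of each edge $\{x,x1\}$. Call the resulting graph $\cT$. All words have degree $3$, and the two kinds of midpoints have degrees $3$ and $4$.

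Dead ends carry no current. The resistances $a$ from $x$ to $x0$ and $b$ from $x$ to $x1$ are $a=b=2$ for the SRW, and $a=2/3$, $b=5/6$ for $Z$. The resistance $\Omega$ from a word to infinity through its descendants is finite and positive, and solves $\Omega^{-1}=(a+\Omega)^{-1}+(b+\Omega)^{-1}$. So $\Omega=\sqrt{ab}$. A current passing from $x$ to its descendants sends the fraction $\Omega/(a+\Omega)$ towards $x0$. This fraction equals
\[
\tfrac12\ \text{ for the SRW},\qquad 5-2\sqrt5=0.527\ldots\ \text{ for }Z .
\]

Let $W$ be either of the two walks and let $W'$ be the other. Denote the corresponding fractions by $p$ and $p'$. For a word $w$ with $i$ zeros and $j$ ones put $\nu(w):=p^i(1-p)^j$, and define $\nu'$ in the same way using $p'$. The limit of $W$, started from the root, is an infinite word with i.i.d.\ letters, which begins with $w$ with probability $\nu(w)$.

Let $U_x$ be the voltage in the network of $W$ for a unit current from the word $x$ to infinity. Along a branch leading away from both $x$ and the root, the voltage is multiplied by $p$ at each letter $0$ and by $1-p$ at each letter $1$. Also $U_x(z)=U_z(x)$ and $U_z(z)\le\Omega$. So if $z$ is the longest common prefix of $x=zv$ and $y=zw$, then
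\begin{equation}\label{e:voltage}
U_x(y)=U_z(z)\,\nu(v)\,\nu(w)\le\Omega\,\nu(v)\,\nu(w),\qquad\text{and}\qquad U_{\mathrm{root}}(y)=\Omega\,\nu(y).
\end{equation}
The same holds for the voltages $U'_x$ of $W'$, with $\nu'$ and the corresponding value of $\Omega$.

Call a word \emph{slow} if, in each of its non-empty suffixes, the proportion of zeros is at least as close to $p$ as to $p'$. Read from right to left, this says that a certain random walk, which has positive drift under $\nu$, stays non-negative. Hence
\begin{equation}\label{e:many}
\sum_{y\text{ slow},\ |y|=j}\nu(y)\ge c\qquad\text{for all }j\ge0 .
\end{equation}
On the other hand, for every word $z$, Hoeffding's inequality bounds the $\nu'$-mass of $\{w:|w|=j,\ zw\text{ is slow}\}$ by $e^{-cj}$. Summing \eqref{e:voltage} over $w$ and over the prefixes $z$ of $x$ gives
\begin{equation}\label{e:few}
\sum_{y\text{ slow}}U'_x(y)\le C\qquad\text{and}\qquad\sum_{|y|\le K}U'_x(y)\le CK
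\end{equation}
for every word $x$ and every $K\ge1$.

\subsection{The finite examples}

Let $4\le L\le K$ be even integers. We construct $G_{K,L}$ as follows.
\begin{itemize}
\item Let $A$ be the set of words of length $K$. Remove everything in $\cT$ which $A$ separates from the root.
\item Add a copy of $\Gamma_{2^{K+1}}$, called the \emph{base}. Join each word in $A$ to two base vertices, using each base vertex once.
\item For every slow word $y$ with $|y|\le K/2$, replace the dead end at the midpoint of $\{y,y0\}$ by $\Gamma_L$.
\end{itemize}
All degrees are $3$ or $4$, and all words still have degree $3$. The enlarged dead ends contain at most $K2^{K/2+1}$ vertices in total. So $|V|\asymp2^K$ and $\pi(A)\ge c$.

\begin{proposition}\label{p:example}
If $K$ exceeds a universal constant, then on $G_{K,L}$ we have
\[
\trel\le CL,\qquad t_{\mathrm{mix}}^{W}\ge cKL,\qquad t_{\mathrm{mix}}^{W'}\le CK .
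\]
\end{proposition}

\begin{proof}
\emph{The relaxation time.} Let $f$ have mean zero on the base, and let $\cE$ be the sum of $(f(u)-f(v))^2$ over all edges. Put $a_j^2:=\sum_{|x|=j}f(x)^2$. The base is an expander, so the sum of $f^2$ over it is at most $C\cE$, and hence $a_K^2\le C\cE$. For $j<K$, comparing each word with its two children gives $\sqrt2\,a_j\le a_{j+1}+C\sqrt{\cE_j}$, where $\cE_j$ is the part of $\cE$ between levels $j$ and $j+1$. Taking $\ell^2$ norms in $j$ yields $\sum_ja_j^2\le C\cE$. The same bound then holds for the sum of $f^2$ over all vertices within distance $2$ of a word.

If a dead end $Q$ is attached through its vertex $q$ and has energy $\cE_Q$, then its Poincar\'e inequality gives $\sum_Qf^2\le CL(f(q)^2+\cE_Q)$. Altogether $\sum_Vf^2\le CL\cE$, so the second largest eigenvalue of $P$ is at most $1-c/L$.

For any $f$, the sum of $(f(u)+f(v))^2$ over the edges of the base and of the dead ends is at least $c$ times the sum of $f^2$ over their vertices. Every other vertex is within distance $2$ of one of these. So the sum over all edges is at least $c\sum_Vf^2$, and the smallest eigenvalue of $P$ is at least $-1+c$.

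\emph{Hitting times of $A$.} For a word $x\notin A$ let $\widehat U_x\le U_x$ be the voltage for a unit current from $x$ to the grounded set $A$. For both walks, $\E_x[T_A]=\sum_vd_v\widehat U_x(v)$. The voltage on a dead end equals that of the vertex from which it hangs. The voltage at a midpoint is the average of those at the two adjacent words, and by superharmonicity $\widehat U_x(y0)\le C\widehat U_x(y)$. Therefore
\begin{equation}\label{e:hitA}
\E_x[T_A]\asymp\sum_{|y|<K}\widehat U_x(y)+L\sum_{y\text{ slow},\ |y|\le K/2}\widehat U_x(y).
\end{equation}

\emph{The walk $W$.} By the maximum principle and \eqref{e:voltage},
\[
\widehat U_{\mathrm{root}}(y)\ge U_{\mathrm{root}}(y)-\max_AU_{\mathrm{root}}\ge\Omega\big(\nu(y)-0.53^K\big).
\]
For $|y|\le K/2$ we have $\nu(y)\ge0.47^{K/2}\ge0.68^K$, so the right side is at least $\Omega\nu(y)/2$. By \eqref{e:many} and \eqref{e:hitA}, $\E_{\mathrm{root}}[T_A]\ge cKL$. Since $\pi(A)\ge c$, the walk is in $A$ at time $Ct^W_{\mathrm{mix}}$ with probability at least $c$, from every starting point. Hence $\E_{\mathrm{root}}[T_A]\le Ct^W_{\mathrm{mix}}$, which proves the second bound.

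\emph{The walk $W'$.} By \eqref{e:few} and the analog of \eqref{e:hitA} for $W'$, we have $\E_x[T_A]\le C(K+L)\le CK$ for every word $x$. From the base, $A$ is reached in expected time at most $C$. From any other vertex, some word is reached in expected time at most $CL$. This follows from the commute time identity, as effective resistances in $\Gamma_L$ are bounded. So $A$ is hit by time $CK$ with probability at least $9/10$, from every starting point. It remains to show that from $A$ the walk is within $1/10$ of stationarity at some time $t\le CK$.

On $G_{K,4}$ the relaxation time is bounded, so there the distance is at most $1/20$ at some time $t\le CK$. The stationary distributions on $G_{K,4}$ and $G_{K,L}$ differ by $o(1)$ in total variation as $K\to\infty$. The walks on the two graphs can be coupled to agree until they reach a word of length $K/2+1$. By \eqref{e:voltage}, the walk on $\cT$ started from $zv$ hits $z$ with probability $\nu'(v)\le0.53^{|v|}$. Thus each excursion from $A$ reaches that level with probability at most $0.53^{K/2-2}$. The expected number of excursions started by time $t$ is at most $CK$, so the coupling fails with probability $o(1)$.
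\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slow}]
We combine Proposition \ref{p:example} with $\tN\asymp\tR+\trel$. If $W=Z$, then $\tN\ge cKL\ge cL\,\tS$. If $W$ is the SRW, then $\tN\le CK\le C\,\tS/L$. Taking $L=K\asymp\log|V|$ shows that both bounds in \eqref{e:ratio} are attained. Taking $W=Z$, fixing a large $L$ and letting $K\to\infty$ gives the expanders.
\end{proof}

\begin{remark}
The slowdown does not come from measuring the NBRW on directed edges. The proof of \eqref{e:mix1} uses only that $X_n$ is close to $\pi$ from every starting vertex. So in the examples with $W=Z$, the position $X_n$ alone needs at least $cKL$ steps to mix.
\end{remark}

\subsection{Proof of Theorem \ref{t:Liouville}}

For $h:\dE\to\mathbb R$ put $f(u):=d_u^{-1}\sum_{v\sim u}h(u,v)$ and $j(u,v):=h(u,v)-h(v,u)$. The equation $Bh=h$ reads
\[
h(u,v)=f(v)+j(u,v)/d_v .
\]
Subtracting the same equation for $(v,u)$ gives $j(u,v)=(f(v)-f(u))/r(u,v)$, and hence
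\begin{equation}\label{e:harm}
h(u,v)=f(u)+\Big(1-\frac1{d_u}\Big)\frac{f(v)-f(u)}{r(u,v)} .
\end{equation}
Averaging over $v\sim u$ shows that $f$ is harmonic for $Z$. Conversely, if $f$ is harmonic for $Z$ and $h$ is defined by \eqref{e:harm}, then substitution shows that all of the above identities hold. This bijection preserves boundedness and constants, which proves the first assertion.

It now suffices to construct a graph on which $W$ is Liouville and $W'$ is not. We may replace $Z$ by its jump chain. Take $\cT$ and a copy of $\Z^4$. For every slow word $y$, join a vertex of degree $3$ in the dead end at the midpoint of $\{y,y0\}$ to a point on the first axis of $\Z^4$, using distinct points for distinct words. Let $D$ consist of these dead ends and of the points of $\Z^4$ within distance $1$ of the axis. Outside $D$, each walk moves as it does on $\cT$, or as the SRW on $\Z^4$.

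Since $\Z^3$ is transient, from any point of $D$ there is probability at least $c$ of entering $\Z^4\setminus D$ within a bounded number of steps and staying there forever. So both walks visit $D$ only finitely often, a.s.

On $\cT$, the limit of $W$ a.s.\ has infinitely many slow prefixes, because these correspond to the record times of a random walk with positive drift. So $W$ on $\cT$ visits $D$ infinitely often, from every starting point. On the new graph it follows that $W$ eventually stays in $\Z^4\setminus D$. Let $f$ be bounded and harmonic for $W$. Along a SRW on $\Z^4$, the $\limsup$ of $f$ is a.s.\ equal to a constant which does not depend on the starting point. Hence $f(W_n)$ converges a.s.\ to this constant, and $f$ is constant.

By \eqref{e:few}, the walk $W'$ on $\cT$ spends a finite expected time in $D$. So on the new graph it has positive probability of eventually staying in $\cT$, and also of eventually staying in $\Z^4$. By L\'evy's zero-one law, the probability of the latter event is a non-constant bounded harmonic function of the starting point. \qed

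\section{Proof of Theorem \ref{t:cover}}\label{s:cover}

The \emph{Gaussian free field} of a finite network, pinned at $o$, is the centered Gaussian vector $(\zeta_v)_{v\in V}$ with $\zeta_o=0$ for which $\E[(\zeta_u-\zeta_v)^2]$ is the effective resistance between $u$ and $v$. The number $\E[\max_v\zeta_v]$ does not depend on $o$. We use two known results.

\begin{fact}[Ding, Lee and Peres \cite{DLP}]\label{f:DLP}
The cover time of the discrete-time walk on a finite connected network is, up to universal constants, the sum of the conductances multiplied by $(\E[\max_v\zeta_v])^2$.
\end{fact}

From now on $\zeta$ is the field of the resistances \eqref{e:r}, taken independent of $Z$, and $Z_0=o$. Let $\ell_t(v)$ be the time spent by $Z$ at $v$ up to time $t$, divided by $d_v$. Let $\tau(s):=\inf\{t:\ell_t(o)>s\}$.

\begin{fact}[The generalized second Ray--Knight theorem \cite{EKMRS}]\label{f:RK}
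For $s>0$, the vectors $(\ell_{\tau(s)}(v)+\frac12\zeta_v^2)_{v\in V}$ and $(\frac12(\zeta_v+\sqrt{2s})^2)_{v\in V}$ have the same law. In particular, $\E[\tau(s)]=2|E|s$.
\end{fact}

\subsection{Proof of Part (i)}

Put $M:=\E[\max_v\zeta_v]$. Since $1/3\le r\le1$, Fact \ref{f:DLP}, Rayleigh monotonicity and the Sudakov--Fernique inequality show that $\cS$ and the cover time of the jump chain of $Z$ are both of order $|E|M^2$.

Let $n:=\lceil4\cN\rceil$. By time $\sigma_n$ the walk $Z$ has visited $X_0,\ldots,X_n$. By \eqref{e:sigma} and Markov's inequality, $Z$ covers $V$ by time $Cn$ with probability at least $1/2$, from every starting point. As its jump rate is at most $3$, we get $|E|M^2\le C\cN$.

For the upper bound let $s:=\Lambda M^2$, where $\Lambda\ge3200$ is a constant to be chosen, and let $N:=\lceil60|E|s\rceil$. As in \cite{DLP}, we first bound all local times from below. We have $\Pr(\max_v|\zeta_v|>20M)\le0.1$. Using this on both sides of Fact \ref{f:RK}, we see that with probability at least $0.8$,
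\[
\min_v\ell_{\tau(s)}(v)\ge s-20M\sqrt{2s}\ge s/2 .
\]
The expected number of jumps by time $\tau(s)$ is at most $6|E|s$. So with probability at least $0.9$ we have $|\tZ_t|\le N$ for all $t\le\tau(s)$.

Fix $v\ne o$. Let $S_v:=\{x\in\T:\psi(x)=v,\ |x|\le N\}$ and let $Y_v$ be the total time that $\tZ$ spends in $S_v$. On the two events just described, $Y_v\ge d_vs/2$. We claim that
\begin{equation}\label{e:miss}
\E\big[e^{\alpha Y_v};\,v\notin\{X_0,\ldots,X_N\}\big]\le1 .
\end{equation}
Put $b_0:=0$. Let $a_i$ be the first time after $b_{i-1}$ at which $\tZ$ is in $S_v$, and let $b_i$ be the first time after $a_i$ at which it is at the parent of $\tZ_{a_i}$. If $a_i<\infty=b_i$, then $\tZ_{a_i}$ lies on the ray $\xi$. So on the event in \eqref{e:miss}, $b_i$ is finite whenever $a_i$ is, and $Y_v\le\sum_{i:a_i<\infty}(b_i-a_i)$. By \eqref{e:expmoment} and the strong Markov property, the product of $e^{\alpha(b_i-a_i)}\Ind{b_i<\infty}$ over all $i\le k$ with $a_i<\infty$ has expectation at most $1$, for every $k$. Fatou's lemma gives \eqref{e:miss}.

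Consequently,
\[
\Pr\big(\{X_0,\ldots,X_N\}\ne V\big)\le0.3+\sum_ve^{-\alpha d_vs/2}.
\]
List the vertices as $v_1,v_2,\ldots$ in order of non-decreasing degree. The effective resistance between distinct $u$ and $v$ is at least $1/(3\min\{d_u,d_v\})$. Sudakov's minoration, applied to the first $\max\{i,2\}$ vertices, gives $d_{v_i}M^2\ge c\log(i+1)$. So the last sum is at most $\sum_{i\ge1}(i+1)^{-c\Lambda}$, which is at most $0.1$ for a large universal $\Lambda$.

Thus from every vertex the NBRW fails to cover $V$ in $N$ steps with probability at most $0.4$. If one first step is forbidden, this probability is at most $\frac32\cdot0.4=0.6$. Restarting every $N$ steps gives $\cN\le CN\le C|E|M^2$. \qed

\subsection{Proof of Part (ii)}

Let $m(v):=\E_v^{\mathrm{NB}}[T_A]$. Let $h(u,v)$ be the expected time to reach $A$ for a NBRW which has just moved from $u$ to $v$. Both are finite by Part (i), and both vanish for $v\in A$. For $v\notin A$,
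\[
m(v)=1+\frac1{d_v}\sum_{w\sim v}h(v,w),\qquad h(u,v)=1+\frac1{d_v-1}\sum_{w\sim v,\,w\ne u}h(v,w).
\]
Put $b_v:=\Ind{v\notin A}/d_v$ and $i(u,v):=h(v,u)-h(u,v)$. The two equations give
\[
h(u,v)=m(v)-b_v\big(1+i(u,v)\big)\qquad\text{for all }(u,v)\in\dE .
\]
Combining this with the same identity for $(v,u)$, we obtain
\begin{align*}
(1-b_u-b_v)\,i(u,v)&=(m(u)-b_u)-(m(v)-b_v),\\
h(u,v)&=m(u)-b_u-(1-b_u)\,i(u,v).
\end{align*}
Averaging the second line over $v\sim u$ shows that $\sum_{v\sim u}i(u,v)=d_u$ for $u\notin A$. By the first line, $i$ is the current of the voltage $m-b$, which vanishes on $A$, for the resistances $1-b_u-b_v$. By Thomson's principle it minimizes
\[
\cE_b(k):=\sum_{\{u,v\}\in E}(1-b_u-b_v)\,k(u,v)^2
\]
among all flows $k$ with divergence $d_u$ at each $u\notin A$. Summation by parts gives $\cE_b(i)=\sum_ud_um(u)-|V\setminus A|$.

Let $m'(v):=\E^{\mathrm{SRW}}_v[T_A]$. The flow $i'(u,v):=m'(u)-m'(v)$ has the same divergence outside $A$. By the Cauchy--Schwarz inequality, $\sum_{v\sim u}i'(u,v)^2\ge d_u$ for $u\notin A$. Hence
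\begin{align*}
\sum_ud_um'(u)=\sum_{\{u,v\}\in E}i'(u,v)^2&=\cE_b(i')+\sum_{u\notin A}\frac1{d_u}\sum_{v\sim u}i'(u,v)^2\\
&\ge\cE_b(i)+|V\setminus A|=\sum_ud_um(u).
\end{align*}
Dividing by $2|E|$ completes the proof. \qed

\end{document}
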